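\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\R{{\mathcal R}}
\def\Fb{{\overline F}}
\def\Yb{{\overline Y}}
\def\Pic{\operatorname{Pic}}
\def\Sing{\operatorname{Sing}}

\begin{document}

\title[On the extendability of elliptic surfaces]{On the extendability of elliptic surfaces to threefolds with arbitrary singularities}
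\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which smooth elliptic surfaces $S\subset\PP^N$ are hyperplane sections of threefolds other than cones, with no restriction on the singularities. In Picard number two we find the exact list of numerical types, apart from two classes of surfaces for which no finite list exists. For a minimal surface of Kodaira dimension one and any Picard number we show that the fibers have degree at most $9$ and that $\deg S\le 35\chi(\O_S)$, and we give the optimal constant for each fiber degree. We also decide exactly when a Weierstrass fibration, embedded by a combination of section and fibers, is extendable.
\end{abstract}

\maketitle

\section{Introduction}

Del Pezzo fibrations over a curve, one of the outcomes of the minimal model program for uniruled threefolds, are closely tied to elliptic surfaces: if the fibers are embedded anticanonically, a hyperplane cuts each of them in a curve of genus one. One can also start from an embedded elliptic surface and ask whether it is a hyperplane section of any threefold other than a cone.

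Two methods are commonly used for such questions (see the survey \cite{lo}). Adjunction theory describes the threefold, as in the work of Ionescu \cite{io} in the smooth case, but it requires mild singularities. The theorem of Zak and L'vovsky allows any singularities, but only gives negative answers. For $K3$ surfaces one knows much more, thanks to Prokhorov's bound $72$ for the degree of canonical Gorenstein Fano threefolds \cite{pr} and to the extension theorem of Ciliberto, Dedieu and Sernesi \cite{cds}. In Kodaira dimension one the strongest results we know of are those of Lopez, Mu\~noz and Sierra \cite{lms}. We fix some terminology before recalling them. We work over $\CC$.

\begin{defn}
Let $S\subset\PP^N$ be a smooth irreducible nondegenerate surface. An {\bf extension} of $S$ is an integral threefold $X\subset\PP^{N+1}$, not a cone over $S$, such that $X\cap\PP^N=S$ as schemes. If one exists, $S$ is {\bf extendable}.
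\end{defn}

\begin{notn}
We write $H$ for the hyperplane class of $S$. Given an elliptic fibration $\pi:S\to B$, we write $f$ for a general fiber and set $g=g(B)$, $n=\chi(\O_S)$, $d=H.f$. We call $\pi$ a {\bf Weierstrass fibration} if it has a section and all its fibers are integral.
\end{notn}

Suppose that $N^1(S)=\ZZ[C]\oplus\ZZ[f]$ with $C.f\ge1$, and that $H\equiv aC+bf$. The main theorem of \cite{lms} confines $(a,C.f)$ to a list of nine pairs, provided that $S$ has a locally complete intersection extension $X$ and that one of three further conditions holds. These concern rational singularities, $\QQ$-factorial terminal singularities, or a vanishing on $S$. The list drops to six pairs if $X$ is also locally factorial. Our first result removes all these assumptions and gives the exact answer.

\begin{bthm}\label{ranktwo}
Let $S\subset\PP^N$ be a smooth elliptic surface with $N^1(S)=\ZZ[C]\oplus\ZZ[f]$, $C.f\ge1$ and $H\equiv aC+bf$. Assume that $S$ is neither a $K3$ surface nor the product of an elliptic curve and $\PP^1$. If $S$ has an extension $X$, then $(a,C.f)$ lies in one of the sets
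\begin{align*}
\Sigma_0&=\{(1,3),(1,4),(1,5),(1,6),(2,4),(3,3)\},\\
\Sigma_1&=\{(2,2),(2,3),(3,1),(3,2),(4,1),(4,2),(5,1)\},
\end{align*}
and all thirteen pairs occur. If the normalization of $X$ is $\QQ$-Gorenstein, in particular if $X$ is a locally complete intersection, then $(a,C.f)\in\Sigma_0$.
\end{bthm}

The two excluded classes also fall outside \cite[Thm.1]{lms}, and each of them yields infinitely many pairs (Example \ref{exceptions}).

Theorem \ref{ranktwo} says nothing about $b$. The next result bounds it, in the manner of Prokhorov's theorem, and holds for every Picard number.

\begin{bthm}\label{degree}
Let $S\subset\PP^N$ be a smooth minimal surface of Kodaira dimension one. If $S$ is extendable, then $3\le d\le9$ and $\deg S\le k_d\,\chi(\O_S)$, where
\[
\begin{array}{c|ccccccc}
d&3&4&5&6&7&8&9\\ \hline
k_d&27&32&35&30&31&32&27
\end{array}
\]
None of these constants can be lowered. In particular $\deg S\le35\chi(\O_S)$, and equality occurs for every value $\chi(\O_S)\ge3$.
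\end{bthm}

When $a\ge2$ we can decide whether an individual surface is extendable. By Theorem \ref{degree} and Proposition \ref{pairs} we may assume $n\ge1$ and $C.f\le4$. If there are no multiple fibers, which is automatic in Theorem \ref{ranktwo}, then $C$ embeds $S$ in a bundle $W\to B$. Its fiber is $\PP(1,2,3)$, $\PP(1,1,2)$, $\PP^2$, $\PP^3$ for $C.f=1,2,3,4$ respectively (see Section \ref{divisible}).

\begin{bthm}\label{criterion}
Let $S\subset\PP^N$ be a smooth minimal surface of Kodaira dimension one, with $n\ge1$ and without multiple fibers. Suppose that $H\equiv aC+bf$ with $a\ge2$ and $C.f\le4$. Then $S$ is extendable if and only if $N_{S/W}(-H)$ has a nonzero section, which is required to satisfy the linear condition \eqref{linear} when $g>0$ and $(a,C.f)\in\{(2,4),(3,3)\}$.
\end{bthm}

For Weierstrass fibrations the answer is very simple, and it holds in every Kodaira dimension. Let $\L=(R^1\pi_*\O_S)^\vee$, a line bundle of degree $n$.

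\begin{bcor}\label{weier}
Let $S\subset\PP^N$ be a smooth Weierstrass fibration with section $C$ and $n\ge1$. Suppose that $H\equiv aC+bf$ and write $H\sim aC+\pi^*M$. Then $S$ is extendable if and only if $H^0(B,\L^6\otimes M^{-1})\ne0$. This forces $a\le5$, and for $B=\PP^1$ it means that $b\le6n$.
\end{bcor}

The corollary contains \cite[Thm.2]{lms}, which proves nonextendability in certain ranges with $a\ge5$. For $a=1$ we obtain the numerical restrictions above, but no criterion for an individual surface.

We avoid hypotheses on the singularities by doing adjunction on a terminal model of $X$. This technique is known (see Mella \cite{me} and Andreatta \cite{an}), and we prove the case we need. We combine it with the Lefschetz theorem for the smooth locus of $X$. The degree bound rests on the positivity of the CM line bundle, due to Codogni and Patakfalvi \cite{cp}, who used it to bound volumes of Fano varieties fibered over $\PP^1$, and on Denisova's $\delta$-invariants. Our construction of extensions is akin to that of Ciliberto and Dedieu \cite{cd} for $K3$ double planes.

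\section{Background material}

We gather the results quoted later. For the minimal model program we refer to \cite{km}.

If $\pi:S\to B$ is relatively minimal, with multiple fibers of multiplicity $m_i$ over points $t_i$, Kodaira's formula reads
\begin{equation}\label{kodaira}
K_S\sim\pi^*\Theta,\qquad \Theta=K_B+\L+\sum\Big(1-\frac1{m_i}\Big)t_i.
\end{equation}
If $n\ge1$ and there are no multiple fibers, then $\pi_1(S)\cong\pi_1(B)$ \cite[Ch.II]{fm}. In that case every numerically trivial line bundle on $S$ comes from $B$.

An extension $X$ is smooth along $S$, so $\Sing X$ is finite. The Lefschetz theorem for quasi-projective manifolds, applied to a tubular neighborhood of $S$, gives the following.

\begin{thm}[{\cite[II.1.1]{gm}}]\label{lefschetz}
Let $U=X\setminus\Sing X$. The pair $(U,S)$ is $2$-connected. In particular $H_2(S,\ZZ)\to H_2(U,\ZZ)$ is surjective, and $H^i(U,\ZZ/a)\to H^i(S,\ZZ/a)$ is bijective for $i=1$ and injective for $i=2$.
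\end{thm}

\begin{thm}[\cite{za,lv}]\label{zak}
If $S\subset\PP^N$, $N\ge3$, is not a quadric and $h^0(N_{S/\PP^N}(-1))\le N+1$, then $S$ is not extendable.
\end{thm}

Let $(T,\Delta)$ be a klt surface pair with $-(K_T+\Delta)$ ample. For a prime divisor $E$ over $T$, let $A_{T,\Delta}(E)$ be the log discrepancy, and put
\[
s_{T,\Delta}(E)=\frac1{(K_T+\Delta)^2}\int_0^\infty\operatorname{vol}(-K_T-\Delta-xE)\,dx .
\]
Set $\delta(T,\Delta)=\inf_E A_{T,\Delta}(E)/s_{T,\Delta}(E)$. The pair is K-semistable exactly when $\delta(T,\Delta)\ge1$. The next statement is read off from the tables of \cite{d1,d2} and, for smooth surfaces, of \cite{acc}.

\begin{thm}\label{delta}
Let $T$ be a Du Val del Pezzo surface of degree $d\ge3$, with at most one singular point if $d=6$. Then $\delta(T)\ge\delta_d$, where
\[
(\delta_3,\dots,\delta_9)=\Big(\frac13,\ \frac38,\ \frac37,\ \frac35,\ \frac{21}{31},\ \frac34,\ 1\Big).
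\]
\end{thm}

\begin{thm}[{\cite[Thm.1.8]{cp}}]\label{cm}
Let $Y\to B$ be a surjective morphism with connected fibers from a normal projective threefold to a smooth curve. Let $\Delta\ge0$ be a $\QQ$-divisor such that $-(K_{Y/B}+\Delta)$ is $\QQ$-Cartier and relatively ample. If the general geometric fiber of $(Y,\Delta)$ is K-semistable, then $(-K_{Y/B}-\Delta)^3\le0$.
\end{thm}

\begin{thm}[\cite{rs}]\label{nl}
Let $T$ be a normal projective threefold with rational singularities, and let $D$ be a very ample divisor with $\omega_T(D)$ globally generated. For very general $S\in|D|$, the restriction $\operatorname{Cl}T\to\operatorname{Cl}S$ is an isomorphism.
\end{thm}

\section{Extending the fibration to a model of the threefold}

In this section and the next, except in the proof of Theorem \ref{ranktwo}, $S$ is minimal of Kodaira dimension one, $X$ is an extension of $S$ and $U=X\setminus\Sing X$. We resolve $X$ without changing $U$ and run the minimal model program over $X$. This gives a birational morphism $\mu:Y\to X$, an isomorphism over $U$, with $Y$ projective, $\QQ$-factorial and terminal, and with $K_Y$ $\mu$-nef. We regard $S$ and $U$ as subsets of $Y$ and put $L=\mu^*\O_X(1)=\O_Y(S)$.

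\begin{prop}\label{extend}
The fibration $\pi$ extends to a morphism $p:Y\to B$. Its general fiber $F$ is a smooth surface on which $-K_F\sim L_{|F}$ is nef and big. Hence $3\le d=K_F^2\le9$. Moreover $K_Y+L\sim p^*\Theta$, and each Weil divisor $p^*t_i$ is divisible by $m_i$.
\end{prop}

\begin{proof}
We first show that $K_Y+L$ is nef. Otherwise it is negative on some $K_Y$-negative extremal ray, with contraction $\phi:Y\to Z$. Since $K_Y$ is $\mu$-nef, $L$ is positive on this ray. Since $(K_Y+L)_{|S}=K_S$ is nef, $\phi_{|S}$ is finite. Hence all fibers of $\phi$ have dimension at most one.

Suppose that $\phi$ is birational and let $\Gamma$ be a contracted irreducible curve. We use an argument of Mori \cite[\S2]{mo}. We have $R^1\phi_*\O_Y=R^1\phi_*\omega_Y=0$, and $R^2\phi_*$ vanishes on all coherent sheaves. So $\O_\Gamma$ and $(\omega_Y\otimes\O_\Gamma)/\text{torsion}$ have no $H^1$. Thus $\Gamma\cong\PP^1$, and the second sheaf has degree at least $-1$. If $rK_Y$ is Cartier, the $r$-th power of that sheaf injects into $\O_\Gamma(rK_Y)$, because $Y$ has isolated singularities. Therefore $K_Y.\Gamma\ge-1$ and $(K_Y+L).\Gamma\ge0$, a contradiction.

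So $Z$ is a normal surface, and a general fiber $\Gamma$ has $K_Y.\Gamma=-2$ and $L.\Gamma=1$. Then $S\to Z$ is finite and birational, hence an isomorphism. As $Y$ is Cohen--Macaulay, $\phi$ is flat. Its fibers are Cohen--Macaulay curves of $L$-degree one, so they are integral and $\mu$ maps them isomorphically onto lines. Hence $Y=\PP(\phi_*L)$. The sequence
\[ 0\to\O_S\to\phi_*L\to\O_S(H)\to0 \]
splits, since $H^1(\O_S(-H))=0$. The trivial quotient gives a section of $\phi$ that $\mu$ contracts to a point. Then $X$ is a cone over $S$, which is excluded.

Thus $K_Y+L$ is nef. By the base-point free theorem, it is $\QQ$-linearly equivalent to the pull-back of an ample $\QQ$-divisor by a contraction $p:Y\to B_0$. We have $(K_Y+L).L^2=K_S.H>0$ and $(K_Y+L)^2.L=K_S^2=0$. Since $L$ is big, $B_0$ is a curve. A general fiber $F$ is smooth and $-K_F\equiv L_{|F}$ is nef and big. So $F$ is rational, $-K_F\sim L_{|F}$, and $S\cap F$ is connected. Hence $p_{|S}$ is the Iitaka fibration $\pi$. We get $d=K_F^2\le9$, while $d\ge3$ because $H$ embeds $f$.

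Finally, $K_Y+L$ is trivial on the generic fiber, so it is linearly equivalent to a vertical integral divisor $G$. A multiple of $G$ is linearly equivalent to a pull-back, and vertical principal divisors come from principal divisors on $B$. Hence $G=p^*\Theta'$ for some $\QQ$-divisor $\Theta'$. Restricting to $S$ and using \eqref{kodaira}, we see that $\Theta'-\Theta$ is principal. So $p^*\Theta$ is integral and linearly equivalent to $K_Y+L$, which gives the last assertions.
\end{proof}

Let $\Fb$ be the anticanonical model of $F$, a Du Val del Pezzo surface. The $(-2)$-curves of $F$ are contracted by $\mu$ to points of $\Sing X$. The set $F\setminus U$ is disjoint from $S$, so it consists of these curves and finitely many points.

\begin{lemma}\label{fiber}
For a general fiber $F$ the following hold.
\begin{itemize}
\item[(i)] No line of $\Fb$ contains two singular points. If $d=6$, then $\Fb$ has at most one singular point.
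\item[(ii)] If the normalization $X^\nu$ of $X$ is $\QQ$-Gorenstein, then $\Fb$ is smooth.
\item[(iii)] If $H\equiv aC+bf$ for a divisor $C$ and integers $a,b$, then $a$ divides $K_F.D$ for every $D\in\Pic F$ orthogonal to all $(-2)$-curves.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Such a line would map isomorphically onto a line joining two points of $\Sing X$. There are finitely many of these, and together they meet $S$ in a finite set. But a line of $\Fb$ meets the general fiber $f$, a contradiction.

If $d=6$, write $F$ as a blow-up of $\PP^2$ at three possibly infinitely near points, with the usual basis $h,e_1,e_2,e_3$. A $(-2)$-curve has class $h-e_1-e_2-e_3$ or $e_i-e_j$, and those of the second kind form a single chain. If both kinds occurred, the $(-1)$-curve $e_j$ at the end of the chain would join two singular points.

(ii) Suppose that $\Fb$ is singular. Then one of the finitely many points of $X^\nu$ over $\Sing X$ lies on the images of infinitely many fibers of $p$, hence of all of them. Take two general members of $|m\Theta|$, with $m$ large and divisible, and let $G_1,G_2\subset X^\nu$ be the images of their pull-backs to $Y$. These divisors are linearly equivalent to $m(K_{X^\nu}+S)$, so they are $\QQ$-Cartier. They meet, so they meet in a curve. This curve is disjoint from the ample divisor $S$, which is absurd.

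(iii) Duality gives an exact sequence
\[ H_2(F\cap U,\ZZ)\to H_2(F,\ZZ)\to H^2(F\setminus U,\ZZ), \]
in which the last map records intersection numbers with the $(-2)$-curves. So $D$ is represented by a cycle in $F\cap U$. By Theorem \ref{lefschetz} this cycle is homologous in $U$ to a cycle $\gamma$ in $S$. Hence
\[ -K_F.D=(L-bF).D=(H-bf).\gamma=a\,C.\gamma.\qedhere \]
\end{proof}

We deduce a list that is valid for every Picard number.

\begin{prop}\label{pairs}
If $H\equiv aC+bf$ with $a\ge1$, then
\[ (a,C.f)\in\Sigma_0\cup\Sigma_1\cup\{(1,7),(1,8),(1,9)\}. \]
If $X^\nu$ is $\QQ$-Gorenstein, then $(a,C.f)\notin\Sigma_1$.
\end{prop}

\begin{proof}
We have $d=a\,C.f$, which suffices for $d\le5$. For $d\ge6$ we apply Lemma \ref{fiber}(iii).

If $d=6$, only one kind of $(-2)$-curve can occur. So we may take $D=h$ or $D=h-e_1$, and $a\le3$. If $d=7$ or $9$, the pull-back $h$ of a line of $\PP^2$ gives $a\mid3$. If $d=8$, then $F$ is $\FF_0$, $\FF_1$ or $\FF_2$. Taking for $D$ a ruling, the $(-1)$-curve, or $-K_F/2$, we get $a\mid2$, $a=1$, or $a\mid4$ respectively. This proves the first assertion.

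If $X^\nu$ is $\QQ$-Gorenstein, there are no $(-2)$-curves. Then either $F$ contains a $(-1)$-curve and $a=1$, or $F=\FF_0$ and $a\mid2$, or $F=\PP^2$ and $a\mid3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
The fibers of $\pi$ are irreducible because $\rho(S)=2$, and none is multiple because $f$ is primitive. So $\pi$ is relatively minimal and $K_S\equiv(n+2g-2)f$.

For $(g,n)=(0,0),(0,1),(0,2)$ the surface is respectively a product, a rational surface with $\rho=10$, or a $K3$ surface, and all these are excluded. For $(g,n)=(1,0)$ the morphism $\pi$ is smooth and $T_S$ is an extension of numerically trivial line bundles. Then $H^1(T_S(-H))=0$ by Kodaira vanishing. The Euler and normal bundle sequences give $h^0(N_{S/\PP^N}(-1))\le N+1$, contradicting Theorem \ref{zak}.

Hence $S$ is minimal of Kodaira dimension one, and Proposition \ref{pairs} applies. It remains to show that $d\ge7$ implies $C.f\le4$. We use Galois descent, as in \cite[Section 4]{lms}. For $d\ge7$ the geometric generic fiber of $p$ has a Galois invariant divisor class of anticanonical degree $3$ or $4$. It is $-K/2$ on $\FF_0$ and $\FF_2$, and otherwise it is the pull-back of a line under the unique contraction to $\PP^2$. By Tsen's theorem $\CC(B)$ has trivial Brauer group, so this class comes from a Weil divisor $D$ on $Y$. Since $Y$ is smooth along $S$, we can restrict $D$ to $S$, and $C.f$ divides $D_{|S}.f\in\{3,4\}$.

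The pairs in $\Sigma_0$ occur, with $X$ smooth, by \cite[Examples 6.1--6.6]{lms}. Those in $\Sigma_1$ occur by Examples \ref{exone}--\ref{exthree}.
\end{proof}

\section{Bounding the degree}

The surface $\Fb$ need not be K-semistable. Following an idea of Blum and Liu \cite{bl}, we correct this by adding a general boundary, which is available because $L$ is globally generated.

\begin{proof}[Proof of Theorem \ref{degree}]
The bounds on $d$ are in Proposition \ref{extend}. Let $\Yb$ be the normalization of the image of $Y$ in $X\times B$. Then $L$ descends to a globally generated line bundle on $\Yb$, ample over $B$, and the general fiber of $\Yb\to B$ is $\Fb$. The last two assertions of Proposition \ref{extend} hold on $\Yb$ by push-forward.

We first remove the multiple fibers. Choose a cyclic cover $B'\to B$, of degree $e$, with ramification index $m_i$ over $t_i$ and with its other branch points under reduced fibers of $\Yb$. Let $Y'$ be the normalization of $\Yb\times_BB'$, let $L'$ be the pull-back of $L$, and let $F'$ be a general fiber over $B'$. The morphism $Y'\to\Yb$ is unramified along the divisors over $t_i$, since their multiplicities are divisible by $m_i$. Elsewhere its ramification divisor is the pull-back of that of $B'\to B$. So, by the Hurwitz formula, $K_{Y'/B'}+L'$ is the pull-back of $\L$. Thus
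\[ -K_{Y'/B'}\equiv L'-enF',\qquad L'^3=e\deg S,\qquad L'^2.F'=d. \]

Fix a rational number $0<\beta<\delta_d$ and an integer $m>0$ with $(1-\frac1m)\delta_d\ge\beta$. Take a general $D\in|mL'|$ and set $\Delta=\frac{1-\beta}mD$. The pair $(F',D_{|F'})$ is log canonical by Bertini's theorem, so $\operatorname{ord}_E(D_{|F'})\le A_{F'}(E)$ for every divisor $E$ over $F'$. Also $K_{F'}+\Delta_{|F'}\equiv\beta K_{F'}$. By Lemma \ref{fiber}(i) and Theorem \ref{delta},
\[
A_{F',\Delta_{|F'}}(E)\ge\Big(1-\frac1m\Big)A_{F'}(E)\ge\beta\,s_{F'}(E)=s_{F',\Delta_{|F'}}(E).
\]
So the general fiber of $(Y',\Delta)$ is K-semistable, and Theorem \ref{cm} gives
\[ 0\ge(\beta L'-enF')^3=e\beta^2(\beta\deg S-3dn). \]
Letting $\beta$ tend to $\delta_d$ we obtain $\deg S\le3dn/\delta_d=k_dn$. Optimality is shown in Examples \ref{exone}--\ref{exseven}.
\end{proof}

\section{Extendability of divisible embeddings}\label{divisible}

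In this section $S$ is as in Theorem \ref{criterion} or in Corollary \ref{weier}. We put $c=C.f$, write $H\sim aC+\pi^*M$, and let $V\subseteq H^0(H)$ be the space of linear forms on $\PP^N$.

The divisor $C$ is $\pi$-ample and $c\le4$, so all fibers are reduced by Kodaira's classification. We use the standard models of genus one curves of degree at most four (see \cite{mi}, and \cite{cfhr} for linear systems on reducible curves). They present $\bigoplus_{j\ge0}\pi_*\O_S(jC)$ as a quotient of $\R=\operatorname{Sym}\G$, for a graded vector bundle $\G$ on $B$. The ideal is generated by a subbundle $\I\subset\R_k$, as follows.
\begin{itemize}
\item If $c=1$, we may change $C$ by a pull-back and assume it is a section. Then $\G=\O_B\oplus\L^{-2}\oplus\L^{-3}$, with local generators $z,x,y$ of degrees $1,2,3$. Here $k=6$ and $\I\cong\L^{-6}$ is generated by $y^2-P(x,z)$.
\item If $c=2$, then $S$ is a double cover of $\PP(\pi_*\O_S(C))$. The bundle $\G$ has local generators $x_0,x_1,y$ of degrees $1,1,2$, with $y$ anti-invariant. Here $k=4$ and $\I$ is generated by $y^2-P(x_0,x_1)$.
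\item If $c=3$ or $4$, then $\G=\pi_*\O_S(C)$. In the first case $k=3$ and $\I$ has rank one. In the second $k=2$ and $\I$ has rank two.
\end{itemize}
We set $W=\operatorname{Proj}\R$. It is smooth along $S$, and
\[ N_{S/W}(-H)\cong\pi^*(\I\otimes M)^\vee\otimes\O_S((k-a)C). \]
A nonzero section $q$ of this bundle can exist only if $a\le k$. If $a=k$, then $q$ is a map $\I\otimes M\to\O_B$. In that case let $\partial:H^0(H)\to H^1(\I\otimes M)$ be the coboundary of
\begin{equation}\label{forms}
0\to\I\otimes M\to\R_k\otimes M\to\pi_*\O_S(H)\to0,
\end{equation}
and consider the condition
\begin{equation}\label{linear}
q_*(\partial V)=0\quad\text{in }H^1(\O_B).
\end{equation}
It is automatic if $g=0$. It is also automatic if $c\le2$, since the coefficient of $y^2$ splits \eqref{forms}. We call $q$ {\bf admissible} if it is nonzero and, when $a=k$, satisfies \eqref{linear}.

\begin{prop}\label{sufficient}
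If there is an admissible section $q$, then $S$ is extendable.
\end{prop}

\begin{proof}
If $c\le3$ put $W'=W$. If $c=4$, then $a=k=2$, and we let $W'\subset W$ be the quadric bundle defined by $\ker q$. In both cases $W'$ is an integral threefold with rational general fiber, $S$ is a Cartier divisor on it, and $q$ is a section of $N_{S/W'}(-H)$.

For every $s\in V$, the product $qs\in H^0(N_{S/W'})$ lifts to $H^0(\O_{W'}(S))$. If $a<k$, this holds because $q$ and $s$ have degrees less than $k$, so both are restrictions of forms on $W$. If $a=k$, the obstruction to lifting is $q_*\partial s\in H^1(\O_{W'})=H^1(\O_B)$, which vanishes.

Let $Y'$ be the blow-up of $W'$ along the subscheme $\Gamma=\operatorname{div}(q)\subset S$. The strict transform of $S$ is a Cartier divisor $S'\cong S$ with normal bundle $N_{S/W'}(-\Gamma)\cong\O_S(H)$. The above lifts vanish on $\Gamma$, so they give sections of $\O_{Y'}(S')$ that restrict to a basis of $V$. Together with the equation of $S'$, they define a morphism $\phi:Y'\to\PP^{N+1}$. The scheme $\phi^{-1}(\PP^N)$ is $S'$, and $\phi$ embeds it as $S$. By properness and Nakayama's lemma, $\phi$ is a closed embedding over a neighborhood of $\PP^N$. So $X=\phi(Y')$ satisfies $X\cap\PP^N=S$.

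Suppose that $X$ is a cone over $S$. The image of a general fiber of $Y'\to B$ is a rational surface of degree $d$ containing $f$. Its projection from the vertex cannot be the elliptic curve $f$, so it is all of $S$. Then $S$ is rational and $H^2\le d$. This is impossible if $\kappa(S)=1$. For a Weierstrass fibration we have $b-an=H.C>0$, so $H^2=a(2b-an)>a=d$, and it is impossible as well.
\end{proof}

\begin{prop}\label{necessary}
If $\kappa(S)=1$ and $S$ is extendable, then there is an admissible section.
\end{prop}

\begin{proof}
Let $X$ be an extension. We now write $p:U\to B$ for the restriction of the morphism in Proposition \ref{extend}, and $w\in H^0(U,L)$ for the equation of $S$.

By the Kummer sequence and Theorem \ref{lefschetz}, the map $\Pic U/a\to\Pic S/a$ is injective, and every $a$-torsion line bundle on $S$ extends to $U$. Hence there is $\A\in\Pic U$ with
\[ \A^a\cong L\otimes p^*M^{-1},\qquad \A_{|S}\cong\O_S(C). \]
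When working locally on $B$ we trivialize $M$ and view $w$ as a section of $\A^a$.

\begin{claim}
For $1\le j\le a$ the restriction $p_*\A^j\to\pi_*\O_S(jC)$ is surjective. Its kernel is zero if $j<a$, and is locally generated by $w$ if $j=a$.
\end{claim}

The geometric generic fiber of $p$ is the complement of a finite set in a Du Val del Pezzo surface $\Fb$. On $\Fb$, the bundle $\A$ extends to a Weil divisor $D$ with $aD\sim-K_{\Fb}$, so $D$ is ample. We have an exact sequence
\[ 0\to\O_{\Fb}(K_{\Fb}+jD)\to\O_{\Fb}(jD)\to\O_f(jC)\to0. \]
This gives the kernel. By Kawamata--Viehweg vanishing it also gives surjectivity at the generic point of $B$.

Now fix $t\in B$, with local parameter $\tau$ and scheme-theoretic fibers $U_t$ and $S_t$. Since $S_t$ is reduced, $H^0(S_t,\A^i)=0$ for $i<0$. So, for $i<0$, a section of $\A^i$ on $U_t$ is divisible by every power of $w$, and it vanishes near $S_t$. Every component of $U_t$ meets $S$, because $S$ is ample on $X$, and $U_t$ has no embedded components. Hence $H^0(U_t,\A^i)=0$ for $i<0$. Restricting to $S_t$, we then get $H^0(\O_{U_t})=\CC$.

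Let $s$ be a germ of $\pi_*\O_S(jC)$ at $t$. Take the least $m\ge0$ such that $\tau^ms$ lifts to a germ $\tilde s$ of $p_*\A^j$. If $m>0$, then $\tilde s$ vanishes on $S_t$. By the above, $\tilde s_{|U_t}=0$ if $j<a$. If $j=a$, the same holds after subtracting a constant multiple of $w$. Then $\tilde s/\tau$ lifts $\tau^{m-1}s$, contradicting minimality. The claim is proved.

\smallskip
We next lift $\G$ to $\bigoplus p_*\A^j$. Generators of degree less than $a$ lift uniquely. As $ac\ge3$ and $a\ge2$, the only other generator is $y$, when $(a,c)=(3,1)$ or $(2,2)$, and it has degree $a$. For a local lift $\tilde y$ write $\tilde y^2-\tilde P=wu$, where $\tilde P$ is $P$ evaluated on the other lifts. Replacing $\tilde y$ by $\tilde y+\lambda w$ adds $2\lambda y$ to $u_{|S}\in\R_a$. So there is exactly one lift for which $u_{|S}$ has no term in $y$, and these local lifts glue.

We obtain a graded homomorphism $\psi:\R\to\bigoplus p_*\A^j$. It defines a rational map $U\dashrightarrow W$ over $B$ that extends the inclusion of $S$. If $\psi(\I)=0$, this map takes values in $S$, and the rational surface $F$ dominates $f$, which is impossible. So $\psi_{|\I}$ is a nonzero section of $p^*\I^\vee\otimes\A^k$, vanishing along $S$ to some order $m\ge1$. Dividing by $w^m$ and restricting to $S$ gives a nonzero section of $N_{S/W}(-mH)$. Multiplying by a nonzero section of $(m-1)H$ gives a nonzero section $q$ of $N_{S/W}(-H)$.

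If $a=k$, then $m=1$ for degree reasons on $f$. In this case $(q,\psi,\mathrm{id})$ maps \eqref{forms} to
\[ 0\to\O_B\to p_*L\to\pi_*\O_S(H)\to0. \]
The elements of $V$ lift to $H^0(U,L)$, so \eqref{linear} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Combine Propositions \ref{sufficient} and \ref{necessary}.
\end{proof}

\section{Weierstrass fibrations}

Proposition \ref{necessary} does not cover rational and $K3$ surfaces. Over $\PP^1$ we can replace it by a direct computation. Recall from \cite{mi} that $C^2=-n$ and that
\begin{equation}\label{split}
\pi_*\O_S(jC)\cong\O_B\oplus\bigoplus_{i=2}^j\L^{-i}\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{rational}
In the setting of Corollary \ref{weier}, if $B=\PP^1$ and $b>6n$, then $S$ is not extendable.
\end{lemma}

\begin{proof}
The variety $W$ is toric. Its homogeneous coordinates $v_0,\dots,v_4$ are the two coordinates of $\PP^1$ followed by $z,x,y$. Their classes on $S$ are
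\[ D_0=D_1=f,\quad D_2=C,\quad D_3=2(C+nf),\quad D_4=3(C+nf). \]
Let $\K$ be the kernel of the surjection $\bigoplus\O_S(D_i)\to N_{S/W}$ given by the partial derivatives of the equation of $S$.

We show that $H^1(\K(-H))=0$. We have $N_{S/W}(-H)=\O_S((6-a)C+(6n-b)f)$, which has no sections by \eqref{split}. A divisor $uC+vf$ with $u\ge1$ and $v\ge un$ is nef and big. Since $a\ge3$ and $b>an$, it follows that $H^1(D_i-H)=0$ unless $a=3$ and $i=4$. In that case $H^1(D_4-H)=H^1(\O_{\PP^1}(3n-b))$. This group injects into $H^1(N_{S/W}(-H))$, because multiplication by $2y$ becomes the inclusion of a direct summand after applying $\pi_*$. The vanishing follows.

Let $\Lambda=\ZZ C\oplus\ZZ f$. The toric Euler sequence gives
\[ 0\to\Lambda^\vee\otimes\O_S\to\K\to T_S\to0. \]
Choose $0\ne\lambda\in\Lambda^\vee$ with $\lambda(H)=0$. Then $\D=\K/\O_S\lambda$ is the Atiyah extension of $H$, which is the kernel of $V^\vee\otimes\O_S(H)\to N_{S/\PP^N}$. The map $H^2(-H)\to\bigoplus H^2(D_i-H)$ induced by $\lambda$ is dual to
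\[ \bigoplus H^0(K_S+H-D_i)\to H^0(K_S+H),\qquad(s_i)\mapsto\sum\lambda(D_i)v_is_i. \]
No $D_i$ is proportional to the ample class $H$, so all $\lambda(D_i)$ are nonzero. Also $H^0(K_S+H)$ is spanned by nonconstant monomials in the $v_i$. Hence the last map is surjective, and $H^2(-H)\to H^2(\K(-H))$ is injective. We conclude that $H^1(\D(-H))=0$. So $h^0(N_{S/\PP^N}(-1))\le N+1$, and Theorem \ref{zak} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weier}]
In additive notation, $N_{S/W}-H=(6-a)C+\pi^*(6\L-M)$. The bundle $H_{|C}=M-a\L$ is very ample, so $b>an$. If $6\L-M$ is effective, then $a\le5$, and $S$ is extendable by Proposition \ref{sufficient}.

Conversely, let $S$ be extendable. If $g=0$ we use Lemma \ref{rational}. If $g>0$, then $\kappa(S)=1$, and $N_{S/W}-H$ is effective by Proposition \ref{necessary}. By \eqref{split}, $(6-i)\L-M$ is effective for some $i\in\{0,2,3\}$. Since $b>an\ge3n$, either $i=0$ or $(a,i)=(3,2)$. In the second case $\L=(4\L-M)+(M-3\L)$ is effective, and therefore so is $6\L-M$.
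\end{proof}

\section{Examples of extendable elliptic surfaces}

In Examples \ref{exone}--\ref{exseven} we fix $n\ge3$. In each of them $B=\PP^1$, $K_S\sim(n-2)f$ and $\chi(\O_S)=n$. The first three realize all of $\Sigma_1$, and the five together show that every $k_d$ is optimal.

\begin{exa}\label{exone}
Let $S$ be a very general Weierstrass fibration over $\PP^1$ with $\deg\L=n$. By Cox \cite{co} it has $\rho=2$, so $N^1(S)$ is the unimodular lattice spanned by $C$ and $f$. For $a=3,4,5$ the divisor $H=aC+6nf$ is very ample, because $a\ge3$ and $6n>an$ \cite[Lemma 3.9]{lms}. By Corollary \ref{weier}, $S$ is extendable. This gives the pairs $(3,1),(4,1),(5,1)$. Here $d=a$ and $\deg S=a(12-a)n$, that is $27n$, $32n$, $35n$.
\end{exa}

\begin{exa}\label{extwo}
Let $T$ be the cone over $\PP^1\times\PP^1$ embedded by $\O(2,n)$, and let $S$ be a very general quadric section of $T$. The group $\operatorname{Cl}T$ is $\Pic(\PP^1\times\PP^1)$, and $\omega_T(2)$ has class $(0,n-2)$ and is globally generated. By Theorem \ref{nl}, $\Pic S$ is generated by $C=(1,0)$ and $f=(0,1)$, with $C.f=2$.

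The surface $S$ is a double cover of $\PP^1\times\PP^1$ branched in bidegree $(4,2n)$, and $N_{S/W}=4C+2nf$. Let $H=aC+2nf$ with $a=2,3,4$. It is very ample, since $\O(a,2n)$ is very ample and $\O(a-2,n)$ is globally generated. Theorem \ref{criterion} gives the pairs $(2,2),(3,2),(4,2)$. For $a=4$ we have $d=8$ and $\deg S=32n$.
\end{exa}

\begin{exa}\label{exthree}
Let $S\subset W=\PP^2\times\PP^1$ be very general of bidegree $(3,n)$. By Theorem \ref{nl}, $\Pic S$ is generated by $C=(1,0)$ and $f=(0,1)$, with $C.f=3$. By Theorem \ref{criterion}, $S$ is extendable when $H=aC+nf$ with $a=2,3$. For $a=2$ we get the pair $(2,3)$. For $a=3$ we have $d=9$ and $\deg S=27n$.
\end{exa}

\begin{exa}\label{exsix}
Let $\xi$ be a section of $\FF_n$ with $\xi^2=n$. Let $S$ be the double cover branched along a general member of $|4\xi|$, and let $C$ be the pull-back of $\xi$. As in Example \ref{extwo}, $H=3C+nf$ is very ample. The divisor $N_{S/W}-H=C-nf$ is the pull-back of the negative section. So $S$ is extendable, with $d=6$ and $\deg S=30n$.
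\end{exa}

\begin{exa}\label{exseven}
Let $\Pi$ be the reflexive polygon with vertices $(-1,0)$, $(1,-1)$, $(2,-1)$, $(-1,2)$, and consider the lattice polytope
\[ \{(u_1,u_2,t):(u_1,u_2)\in\Pi,\ 0\le t\le n+nu_1+(2n-1)u_2\}. \]
Its lattice points define a projective toric threefold $X$. All vertices except $(-1,0,0)$ are smooth, so a general hyperplane section $S$ is smooth. Away from one point, $X$ is fibered over $\PP^1$, and there $K_X+S$ is linearly equivalent to $n-2$ fibers. Since $X$ is rational, it is not a cone over $S$. The polygon has area $7/2$, with $\int_\Pi u_1=1/3$ and $\int_\Pi u_2=2/3$. So $d=7$, and $\deg S$, which is six times the volume, equals $31n-4$. As $n$ is arbitrary, $k_7$ cannot be lowered.
\end{exa}

We close by showing that the surfaces left out of Theorems \ref{ranktwo} and \ref{degree} must be left out.

\begin{exa}\label{exceptions}
For every $d\ge3$ there is a smooth quartic surface with $\Pic S=\ZZ H\oplus\ZZ f$, where $f$ is an elliptic curve of degree $d$ \cite[Thm.1.1]{kn}. Being a hypersurface, it is extendable.

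Next let $A$ be a line bundle of degree $a\ge4$ on an elliptic curve $E$, and let $\E$ be semistable of rank three with determinant $A^2$. Then $\E$ is very ample and $\E^\vee\otimes A$ is globally generated. Two general sections of the latter give an exact sequence $0\to\O_E\to\E\to A^{\oplus2}\to0$. So $E\times\PP^1$ is a hyperplane section of $\PP\E$, and it realizes the pair $(a,1)$.

Finally, a general hyperplane section of a three-dimensional scroll over a surface of Kodaira dimension one is a nonminimal elliptic surface, and its fibers can have arbitrarily large degree.
\end{exa}

\end{document}
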